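\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\mc}{\mathcal}
\newcommand{\fsd}{F_{\sigma\delta}}
\newcommand{\ext}{{}^\frown}
\newcommand{\cc}{\mathfrak c}
\newcommand{\Compl}{\operatorname{Compl}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cf}{\operatorname{cf}}

\title{Attainable $\mc F$-Borel complexities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the set of $\mc F$-Borel complexities which a space has in its compactifications. We prove that this set can be any nonempty interval in $[3,\omega_1]$, closed or not. In particular, a space can be $\mc F$-Borel in all its compactifications without being absolutely $\mc F_\alpha$ for any countable $\alpha$. Under a combinatorial hypothesis which holds unless $0^\sharp$ exists, it can be any nonempty subset of $[3,\omega_1]$ which is countable or contains a club.
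\end{abstract}

\section{Introduction}\label{s:intro}

A subset of a topological space is \emph{$\mc F$-Borel} if it can be built from closed sets by countable unions and countable intersections. The number of steps needed to build a space inside its compactification may depend on the compactification. We ask which sets of values can occur. Our main results are Theorems \ref{t:A} and \ref{t:B}.

In the rest of this section we fix the definitions, recall earlier work and state the results. Section \ref{s:comp} contains two general lemmas, and Section \ref{s:label} introduces the class of spaces from which our examples are taken. In Section \ref{s:int} we realize all intervals. In Section \ref{s:two} we construct spaces with exactly two complexities, and in Section \ref{s:sum} we combine them.

All spaces are Tychonoff. We number the classes as in \cite{K18}.

\begin{definition}
Let $\mc F_1(K)$ be the family of closed subsets of a space $K$. For $2\le\alpha<\omega_1$, the class $\mc F_\alpha(K)$ consists of the countable unions (if $\alpha$ is even) or the countable intersections (if $\alpha$ is odd) of members of $\bigcup_{\beta<\alpha}\mc F_\beta(K)$. Thus $\mc F_3=\fsd$.

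For $X\subset K$, let $\Compl(X,K)$ be the least $\alpha$ with $X\in\mc F_\alpha(K)$, or $\omega_1$ if there is none. Put
\[ \Compl(X):=\{\Compl(X,cX)\mid cX \text{ is a compactification of } X\}. \]
The space $X$ is \emph{absolutely $\mc F_\alpha$} if $\Compl(X)\subset[1,\alpha]$.
\end{definition}

If $\Compl(X)$ contains $1$ or $2$, then $X$ is $\sigma$-compact and $\Compl(X)$ is a singleton. So only subsets of $[3,\omega_1]$ are of interest. The first example with more than one complexity is due to Talagrand.

\begin{theorem}[\cite{T85}]\label{t:tal}
There is a space $\mathbf T$ with $\{3,\omega_1\}\subset\Compl(\mathbf T)$.
\end{theorem}

Another example appears in \cite[Remark 6.1]{AAM}. Kovařík \cite[Theorem 5.14 and Corollary 5.15]{K18} found, for all countable $3\le\beta\le\alpha$ with $\alpha$ odd, a space whose least complexity is $\beta$ and whose greatest complexity is $\alpha$. He asked whether a space which is $\mc F$-Borel in every compactification must be absolutely $\mc F_\alpha$ for some $\alpha<\omega_1$ \cite[Problem 5.16(ii)]{K18}. The strongest earlier result we know of is his later theorem that every \emph{closed interval} above the $\sigma$-compact level is of the form $\Compl(X)$ \cite[Theorem 2.2]{K19}. He tentatively conjectured that there are no other possibilities.

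\begin{conjecture}[{\cite[Conjecture 2.3]{K19}}]\label{conj}
For every $\mc K$-analytic space $X$, the set $\Compl(X)$ is (i) an interval and (ii) closed in $[0,\omega_1]$.
\end{conjecture}

Our first result is proved in ZFC. It refutes (ii), and the case $C=[3,\omega_1)$ answers the question from \cite{K18} in the negative.

\begin{theorem}\label{t:A}
For every nonempty interval $C\subset[3,\omega_1]$ there is a $\mc K$-analytic space $X$ with $\Compl(X)=C$.
\end{theorem}

For the second result we use the following hypothesis.
\begin{itemize}
\item[(H)] There are a regular cardinal $\theta>\cc$ and a stationary set $E\subset\{\delta<\theta\mid\cf\delta=\omega\}$ such that $E\cap\gamma$ is nonstationary in $\gamma$ for every $\gamma<\theta$ of uncountable cofinality, and both $\diamondsuit(E)$ and $\diamondsuit(E')$ hold, where $E':=\{\delta<\theta\mid\cf\delta=\omega_1\}$.
\end{itemize}
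It holds in $L$ and, more generally, whenever $0^\sharp$ does not exist (Remark \ref{r:H}).

\begin{theorem}\label{t:B}
Assume {\rm(H)}. Let $C\subset[3,\omega_1]$ be a nonempty set which is countable or contains a club subset of $\omega_1$. Then there is a $\mc K$-analytic space $X$ with $\Compl(X)=C$.
\end{theorem}

So (i) fails under (H), and (i) can hold only if $0^\sharp$ exists. For bounded complexity we get a complete description.

\begin{corollary}
Assume {\rm(H)} and let $3\le\alpha<\omega_1$. The sets $\Compl(X)$ of absolute $\mc F_\alpha$ spaces $X$ are exactly $\{1\}$, $\{2\}$ and the nonempty subsets of $[3,\alpha]$.
\end{corollary}

We do not know whether (H) can be removed from Theorem \ref{t:B}, or whether the remaining uncountable sets occur (Problem \ref{prob}).

\begin{remark}
In \cite{K19} the hierarchy starts with $\mc F_0$ and the limit classes are multiplicative. Our proofs use only that unions and intersections alternate and that the hierarchy is proper in $2^\omega$. They therefore apply to that convention too, with the finite indices lowered by one.
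\end{remark}

Several ingredients are borrowed. Topologies given by almost disjoint families of closed discrete sets come from \cite{T85}. Avilés \cite{Av} replaced Talagrand's trees, in a related construction, by sequences converging to points outside a subset of a metric compactum, and we do the same. Lemma \ref{l:ad} uses a classical diagonalization (compare \cite{JKR}), and adding limit points along a diamond sequence goes back to \cite{Os}. The use of topological sums to fix the least complexity is from \cite{K18}, and Lemma \ref{l:transfer} is in the spirit of the representations in \cite{K19}.

\section{Compactifications and complexity}\label{s:comp}

The classes $\mc F_\alpha$ increase with $\alpha$ and are closed under finite unions and intersections. If $X\subset K$ and $X'$ is closed in $X$, then $X'=X\cap\overline{X'}$, so
\[ \Compl(X',\overline{X'})=\Compl(X',K)\le\Compl(X,K). \]
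Hence the complexity of a finite union of relatively closed sets is the maximum of their complexities.

We write $\|X\|_K:=\max\{3,\Compl(X,K)\}$, and we say that $X$ \emph{realizes} $C$ if $C$ is the set of values $\|X\|_{cX}$.

For $3\le\alpha\le\omega_1$ fix a dense analytic set $Z_\alpha\subset2^\omega$ with $\Compl(Z_\alpha,2^\omega)=\alpha$. (Take a set of this complexity inside a nowhere dense Cantor set, and add a countable dense subset of the complement of that Cantor set.) A separable metrizable space has the same complexity in all its compactifications \cite[Theorem 2.3]{K18}, \cite[Proposition 1.7]{K19}, so $\Compl(Z_\alpha)=\{\alpha\}$. The topological sum of two compactifications is a compactification of the topological sum, and we obtain the following.

\begin{lemma}\label{l:sum}
If $X$ realizes $C$ and $X'$ realizes $C'$, then $X\oplus X'$ realizes $\{\max\{\gamma,\gamma'\}\mid\gamma\in C,\gamma'\in C'\}$. Moreover, $\Compl(X\oplus Z_\alpha)=\{\max\{\alpha,\gamma\}\mid\gamma\in C\}$ for $3\le\alpha\le\omega_1$.
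\end{lemma}

Our lower bounds are obtained by copying the construction of a set from a compactification to $2^\omega$.

\begin{lemma}\label{l:transfer}
Let $X\in\mc F_\alpha(K)$. There is a countable family $\mc H$ of closed subsets of $K$, with $K\in\mc H$, which has the following property. Whenever a closed set $F'\subset2^\omega$ is assigned to each $F\in\mc H$, there is $R\in\mc F_\alpha(2^\omega)$ such that for all $x\in K$ and $z\in2^\omega$:
\begin{enumerate}[(a)]
\item if $x\in X$ and $(\forall F\in\mc H)(x\in F\Rightarrow z\in F')$, then $z\in R$;
\item if $z\in R$ and $(\forall F\in\mc H)(z\in F'\Rightarrow x\in F)$, then $x\in X$.
\end{enumerate}
\end{lemma}
\begin{proof}
For closed $X$ take $\mc H:=\{X,K\}$ and $R:=X'$. If $X$ is the union or the intersection of sets $X_n$ of lower classes, take $\mc H:=\bigcup_n\mc H_n$, and let $R$ be the union or the intersection, respectively, of the sets $R_n$.
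\end{proof}

\section{Labelled spaces}\label{s:label}

In this section we describe spaces whose isolated points carry labels from the sets $Z_\beta$, and we estimate their complexity from above.

\subsection{Labels and brooms}

For $3\le\beta<\omega_1$ fix a bijection $p_\beta$ of $Z_\beta$ onto a closed subset of $\omega^\omega$ such that $p_\beta^{-1}$ is continuous \cite[Theorem 13.7]{Ke}. Fix also a function $e:[3,\omega_1)\to\omega$, to be specified in each application.

\begin{definition}
A \emph{label} is a triple $g=(\beta,z,\alpha)$, where $3\le\beta<\omega_1$, $z\in Z_\beta$ and $\alpha$ is an ordinal. Its \emph{kind} is $\beta$, its \emph{position} is $z$, and its \emph{code} is $e(\beta)\ext p_\beta(z)\in\omega^\omega$. A \emph{broom} is a countably infinite set of labels of one kind $\beta$ whose positions converge to a point of $2^\omega\setminus Z_\beta$, called the \emph{limit} of the broom.
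\end{definition}

If the codes of a sequence of labels of kind $\beta$ converge in $\omega^\omega$, their positions converge in $Z_\beta$. Hence, for every broom $B$ and $\sigma\in\omega^\omega$,
\begin{equation}\label{e:broom}
\text{there is $n$ such that only finitely many $g\in B$ have a code extending $\sigma|n$.}
\end{equation}

\subsection{The space of a labelled ring}

Let $\pi$ be a map from a set $\Gamma$ to labels. Points of $\Gamma$ inherit the kind, position and code of their labels. Let $\Gamma^\beta$ be the set of points of kind $\beta$, and for $s\in\omega^{<\omega}$ let $\Gamma[s]$ be the set of points whose code extends $s$. A set $A\subset\Gamma$ is \emph{small} if $\pi(A)$ is finite. A sequence $(A_n)$ of subsets of $\Gamma$ is \emph{escaping} if there is $l$ such that each $\Gamma[s]$ with $|s|=l$ meets only finitely many $A_n$.

\begin{definition}
A \emph{labelled ring} is a family $\mc I$ of subsets of $\Gamma$ which is closed under finite unions and differences, contains all singletons but not $\Gamma$, and is such that every small subset of a member of $\mc I$ is contained in a small member of $\mc I$.

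Let $bX$ be the Stone space of the algebra generated by $\mc I$, and let $\infty\in bX$ consist of the complements of members of $\mc I$. The \emph{space of $\mc I$} is the subspace $X\subset bX$ formed by $\infty$ and by the ultrafilters which contain a small member of $\mc I$.
\end{definition}

We regard $\Gamma$ as a dense set of isolated points of $X$. The closure of a set $A$ in $X$ is denoted by $\widehat A$. Its closure in a compactification $cX$ under consideration is denoted by $\overline A$.

\begin{remark}[Basic properties]\label{r:basic}\mbox{}
\begin{enumerate}[(i)]
\item The sets $\widehat A$, $A\in\mc I$, are clopen in $X$, and their complements form a base at $\infty$. A small subset of a member of $\mc I$ has compact closure in $X$.
\item Every $x\in X\setminus\{\infty\}$ lies in the closure of $\pi^{-1}(g)$ for some label $g$. In particular, for each $l$ the sets $\widehat{\Gamma[s]}$, $|s|=l$, cover $X\setminus\{\infty\}$.
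\item Every compact $K\subset cX\setminus\{\infty\}$ has a \emph{support}, that is, a set $A\in\mc I$ such that the closure of $X\setminus\widehat A$ misses $K$. For $y\in K$ and $S\subset X$ we then have $y\in\overline S$ if and only if $y$ is in the closure of $S\cap\widehat A$. If moreover $y\notin X$, $S\subset\Gamma$ and $S\cap A$ is small, then $y\notin\overline S$.
\item Let $\mc R$ be a cofinal subring of $\mc I$ which contains all small members of $\mc I$. Then the Stone space of the algebra generated by $\mc R$ is a compactification of $X$. Indeed, the restriction map from $bX$ identifies no point of $X$ with any other point of $bX$. Disjoint members of $\mc R$ have disjoint closures in this compactification.
\item If $A\cap\Gamma^\beta\in\mc I$ for all $A\in\mc I$, and $\Gamma^\beta\notin\mc I$, then $X_\beta:=\widehat{\Gamma^\beta}$ is the space of the ring $\{A\in\mc I\mid A\subset\Gamma^\beta\}$.
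\end{enumerate}
\end{remark}

For $y\in cX\setminus X$ and $A\in\mc I$ we define the tree
\[ \Tr(y,A):=\{s\in\omega^{<\omega}\mid y\in\overline{A\cap\Gamma[s]}\}. \]
Call $A$ \emph{narrow} if $\pi(A)$ is covered by finitely many brooms and a finite set. By \eqref{e:broom} and Remark \ref{r:basic}(i), $\Tr(y,A)$ is well founded for narrow $A$.

\begin{lemma}[Upper bound]\label{l:upper}
If all points of $\Gamma$ have kind $\beta$ and all members of $\mc I$ are narrow, then $X$ is absolutely $\mc F_\beta$.
\end{lemma}
\begin{proof}
Fix $cX$. For $y\in cX\setminus X$ choose a support $A_y$ and finitely many brooms covering all but finitely many of its labels. Let $Q_y\subset2^\omega\setminus Z_\beta$ be the finite set of their limits. For $R\subset2^\omega$ let $X_R$ be the union of $\{\infty\}$ and of the sets $\widehat{\pi^{-1}(g)}$, where $g$ has its position in $R$.

We show by induction that for $R\in\mc F_\alpha(2^\omega)$ there is $\widetilde R\in\mc F_\alpha(cX)$ such that $X_R\subset\widetilde R$ and $Q_y\cap R\ne\emptyset$ for all $y\in\widetilde R\setminus X$. For closed $R$ take $\widetilde R:=\overline{X_R}$. If $y\in\widetilde R\setminus X$, then infinitely many labels of $A_y$ have their position in $R$, so $R$ meets $Q_y$. For $R=\bigcup_nR_n$ take $\bigcup_n\widetilde R_n$. For $R=\bigcap_nR_n$ we may assume that the sets $R_n$ decrease, and we take $\bigcap_n\widetilde R_n$. This works because a finite set which meets every $R_n$ meets $R$.

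For $R=Z_\beta$ we have $X_R=X$ and $\widetilde R\setminus X=\emptyset$.
\end{proof}

\section{Intervals}\label{s:int}

Fix a limit ordinal $\omega\le\lambda\le\omega_1$. We construct a space realizing $[3,\lambda)$ which has only one non-isolated point. It contains one piece for each $3\le\beta<\lambda$, and the neighborhoods of $\infty$ are chosen so that no compactification can be complicated on unboundedly many pieces.

Let $\Gamma:=\{(\beta,z,0)\mid3\le\beta<\lambda,\ z\in Z_\beta\}$, let $\pi$ be the identity, and identify $\Gamma^\beta$ with $Z_\beta$. If $\lambda<\omega_1$, let $e$ be injective on $[3,\lambda)$. Otherwise let $e$ be arbitrary.

\subsection{The construction}

\begin{lemma}\label{l:ad}
There is an almost disjoint family $\mc B_\beta$ of brooms in $Z_\beta$ with the following property. If $S_0=Z_\beta$, $S_1,S_2,\ldots\subset Z_\beta$, and $R\subset2^\omega$ is a Borel set with $R\setminus Z_\beta$ uncountable, then some $B\in\mc B_\beta$ has a limit $m\in R$ and has infinite intersection with every $S_n$ whose closure in $2^\omega$ contains $m$.
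\end{lemma}
\begin{proof}
We may replace each $S_n$ by a countable dense subset. There are then $\cc$ pairs $((S_n)_n,R)$ to consider, and each $R\setminus Z_\beta$ has cardinality $\cc$. By recursion, assign to these pairs distinct points $m\in R\setminus Z_\beta$. For each pair choose a one-to-one sequence in $Z_\beta$ which converges to $m$ and has infinitely many terms in every $S_n$ whose closure contains $m$. Sequences with distinct limits are almost disjoint.
\end{proof}

In the rest of this section, brooms are members of the families $\mc B_\beta$.

\begin{definition}
A \emph{tuft} of kind $\beta$ and order $k\ge1$ is a union of $k$ sets of the form $B\cap\Gamma[s]$, where $B\in\mc B_\beta$ and $|s|=k$. A \emph{transversal} is the union of an escaping sequence of tufts of distinct kinds. Let $\mc I$ be the ideal generated by finite sets, brooms and transversals, and let $X$ be its space.
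\end{definition}

Let $A\in\mc I$. Each $A\cap\Gamma^\beta$ is covered by finitely many brooms and a finite set, and so is each $A\cap\Gamma[s]$ with $|s|$ large enough. Hence $X_\beta$ is absolutely $\mc F_\beta$ by Lemma \ref{l:upper}, and all the trees $\Tr(y,A)$ are well founded.

\begin{lemma}\label{l:attain}
The space $X$ is $\fsd$ in $bX$. For every $3<\beta<\lambda$ there is a compactification of $X$ in which both $X$ and $X_\beta$ have complexity $\beta$.
\end{lemma}
\begin{proof}
Let $\mc R$ consist of those $A\in\mc I$ for which $A\cap B$ is finite or cofinite in $B$ for every $B\in\mc B_\beta$. Since $\mc B_\beta$ is almost disjoint, $\mc R$ is cofinal in $\mc I$. Let $cX$ be the compactification given by Remark \ref{r:basic}(iv).

Put $\Gamma':=\Gamma\setminus\Gamma^\beta$, and let $A$ be a support of a point $y\in cX\setminus X$. All subsets of $A\cap\Gamma'$ belong to $\mc R$. So $\Tr(y,A\cap\Gamma')$ has at most one element of each length, and being well founded, it is finite. Therefore
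\[ \widehat{\Gamma'}=\{\infty\}\cup\bigcap_l\bigcup_{|s|=l}\overline{\Gamma'\cap\Gamma[s]}\in\fsd(cX). \]
The same argument, with $\Gamma'=\Gamma$ and $\mc R=\mc I$, shows that $X\in\fsd(bX)$.

It remains to show that $X_\beta\notin\mc F_\alpha(cX)$ for $3\le\alpha<\beta$. Otherwise, apply Lemma \ref{l:transfer} to $X_\beta$, letting $F'$ be the closure of $F\cap Z_\beta$ in $2^\omega$. By (a), the resulting set $R\in\mc F_\alpha(2^\omega)$ contains $Z_\beta$. The set $R\setminus Z_\beta$ is uncountable, since otherwise $Z_\beta$ would be the intersection of $R$ with a $G_\delta$ set, and hence of class $\mc F_\alpha$. Lemma \ref{l:ad} gives $B\in\mc B_\beta$ with limit $m\in R$ such that $B\cap F$ is infinite whenever $m\in F'$. The cofinite filter on $B$ determines a point $y\in cX\setminus X$ which lies in the closure of every infinite subset of $B$. By (b), $y\in X_\beta$, a contradiction.
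\end{proof}

\subsection{The complexity is always less than $\lambda$}

Fix a compactification $cX$. Call a broom $B$ \emph{active} if $\Tr(y,B)$ contains arbitrarily long sequences for some $y\in cX\setminus X$. Call a kind $\beta$ \emph{active} if $\mc B_\beta$ contains uncountably many active brooms.

\begin{lemma}\label{l:bounded}
The active kinds are bounded below $\lambda$.
\end{lemma}
\begin{proof}
Let $y$ witness that $B$ is active. By well-foundedness, there is a maximal $h\in\Tr(y,B)$ which has arbitrarily long extensions in this tree. By maximality, for each $n$ the tree contains a sequence of length at least $n$ which extends $h\ext i$ for some $i\ge n$. We call $h$ a \emph{fork} of $B$. For each active $\beta$ choose $h_\beta$ which is a fork of infinitely many members of $\mc B_\beta$.

Suppose that the active kinds are unbounded. Choose distinct active kinds $\beta_n$, $n\ge1$, and put $h_n:=h_{\beta_n}$. If $\lambda=\omega_1$, choose them so that all $h_n$ are equal. Put $k_n:=n(|h_n|+1)$. Take $k_n$ distinct brooms $B_{n,j}\in\mc B_{\beta_n}$ with fork $h_n$, and the corresponding points $y_{n,j}$. Pick $s_{n,j}\in\Tr(y_{n,j},B_{n,j})$ of length $k_n$ which extends $h_n\ext i$ for some $i\ge n$. The tufts $\bigcup_j(B_{n,j}\cap\Gamma[s_{n,j}])$ form an escaping sequence: take $l=1$ if $\lambda<\omega_1$, and $l=|h_1|+1$ otherwise. Their union $T$ is thus a transversal, and $y_{n,j}\in\overline T$ for all $n,j$.

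Let $A$ be a support of $\overline T$. It is covered by a finite set, finitely many brooms and, say, $r$ transversals. For large $n$, the set $A\cap\Gamma^{\beta_n}$ is therefore covered by at most $r$ tufts. For each $j$, the set $A\cap B_{n,j}\cap\Gamma[h_n\ext i]$ is infinite for infinitely many $i$. A tuft of order greater than $|h_n|$ meets only finitely many of the sets $\Gamma[h_n\ext i]$. So $B_{n,j}$ has infinite intersection with one of our $r$ tufts whose order is at most $|h_n|$. By almost disjointness, this can hold for at most $r|h_n|$ brooms. Thus $k_n\le r|h_n|$ for all large $n$, which is false.
\end{proof}

\begin{proposition}\label{p:open}
The space $X$ realizes $[3,\lambda)$.
\end{proposition}
\begin{proof}
By Lemma \ref{l:attain}, it suffices to show that $\Compl(X,cX)<\lambda$. Choose $5\le\beta_0<\lambda$ above all active kinds, and put $\Gamma':=\bigcup_{\beta>\beta_0}\Gamma^\beta$. Each kind above $\beta_0$ has only countably many active brooms, so there is $\chi:\Gamma'\to\omega$ which is injective on every active broom contained in $\Gamma'$. Define
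\[ H_t:=\{\infty\}\cup\bigcap_{l\ge|t|}\ \bigcup_{s\sqsupset t,\,|s|=l}\ \bigcup_n\overline{\Gamma[s]\cap\chi^{-1}(n)},\qquad H:=\bigcap_l\bigcup_{|t|=l}H_t. \]
Then $H\in\mc F_5(cX)$ and $\Gamma'\subset H$.

Suppose that $y\in H\setminus X$, and let $A$ be a support of $y$. Choose $t$ with $y\in H_t$ so long that $A\cap\Gamma[t]$ is covered by finitely many brooms and a finite set. For one of these brooms $B$, there are arbitrarily long $s$, and numbers $n$, such that $y$ is in the closure of $B\cap\Gamma[s]\cap\chi^{-1}(n)$. Then $B$ is active, so these sets have at most one point. This is impossible, since $y\notin X$.

Thus $X=H\cup\bigcup_{\beta\le\beta_0}X_\beta$ is a countable union of $\mc F_{\beta_0}$ sets, and it belongs to $\mc F_{\beta_0+2}(cX)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:A}]
We show by induction on $4\le\mu\le\omega_1+1$ that $[3,\mu)$ is realized. A one-point space realizes $\{3\}$, and limit $\mu$ is covered by Proposition \ref{p:open}. Let $\mu=\beta+1>4$. Some space realizes a subset of $[3,\beta]$ containing $3$ and $\beta$, namely $X_\beta$ if $\beta<\omega_1$ and $\mathbf T$ if $\beta=\omega_1$. Its sum with a space realizing $[3,\beta)$ realizes $[3,\mu)$, by Lemma \ref{l:sum}.

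For $C=[\alpha,\mu)$, add the summand $Z_\alpha$ and apply Lemma \ref{l:sum} again. The result is $\mc K$-analytic, being the sum of an $\fsd$ subset of a compact space and an analytic set.
\end{proof}

\section{Spaces with exactly two complexities}\label{s:two}

From now on we assume (H) and fix $\theta$, $E$ and $E'$.

\begin{remark}\label{r:H}
Suppose that $\kappa\ge\cc$, $\cf\kappa>\omega_1$, $2^\kappa=\kappa^+$ and $\square_\kappa$ holds. Then (H) holds with $\theta=\kappa^+$. Indeed, under $\square_\kappa$ every stationary subset of $\kappa^+$ has a non-reflecting stationary subset (see \cite{CFM}). By \cite{Sh}, $2^\kappa=\kappa^+$ implies $\diamondsuit(S)$ for every stationary set $S\subset\kappa^+$ of ordinals of cofinality different from $\cf\kappa$. If $0^\sharp$ does not exist, Jensen's covering theorem \cite{DJ} and square in $L$ \cite{J} give $2^\kappa=\kappa^+$ and $\square_\kappa$ for every singular strong limit cardinal $\kappa$. So we can take $\kappa=\beth_{\omega_2}$.
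\end{remark}

Recall that diamond implies $\theta^{<\theta}=\theta$. We use $\diamondsuit(S)$ in the following form: for any set $W$ of cardinality at most $\theta$ there are maps $f_\delta:\delta\to W$, $\delta\in S$, such that every $f:\theta\to W$ satisfies $f|\delta=f_\delta$ for stationarily many $\delta\in S$.

The idea of the construction is the following. Each isolated point has a height below $\theta$. A compactification in which the space is not $\fsd$ must identify remote points in a fixed pattern at unboundedly many heights. We add limit points in such a way that these identifications accumulate at a point witnessing the full complexity of $Z_\beta$.

\subsection{The construction}

Fix a nonempty set of kinds $\Lambda\subset[3,\omega_1)$ and put $G:=\{(\beta,z,\alpha)\mid\beta\in\Lambda,\ z\in Z_\beta,\ \alpha<\theta\}$.

\begin{lemma}\label{l:base}
There are brooms $B_\varepsilon\subset G$, $\varepsilon\in E$, such that:
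\begin{enumerate}[(i)]
\item if $\beta\in\Lambda$, the points $z_i\in Z_\beta$ converge to a point outside $Z_\beta$, and the sets $U_i\subset\theta$ are unbounded, then some $B_\varepsilon$ equals $\{(\beta,z_i,\alpha_i)\mid i\in\omega\}$ with $\alpha_i\in U_i$ strictly increasing;
\item for every $\gamma<\theta$ there is $\chi_\gamma:G\to\omega$ which is finite-to-one on each $B_\varepsilon$ with $\varepsilon\le\gamma$.
\end{enumerate}
\end{lemma}
\begin{proof}
Use $\diamondsuit(E)$ to guess the maps $\alpha\mapsto(\beta,(z_i)_i,\{i\mid\alpha\in U_i\})$. If the guess at $\varepsilon$ has this form and all the guessed sets $U_i\cap\varepsilon$ are cofinal in $\varepsilon$, choose $\alpha_i\in U_i$ increasing to $\varepsilon$ and define $B_\varepsilon$ as in (i). Otherwise take any broom whose third coordinates increase to $\varepsilon$. This gives (i). Call the set of third coordinates of $B_\varepsilon$ the \emph{ladder} of $\varepsilon$.

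For (ii) we use a standard argument (see \cite{EM}). By induction on $\gamma$ we show that for all $\gamma'<\gamma$, the ladders of $\varepsilon\in E\cap(\gamma',\gamma]$ have pairwise disjoint cofinite subsets contained in $(\gamma',\gamma)$. The successor step is trivial. For limit $\gamma$, take a continuous increasing sequence $(\gamma_\xi)_{\xi<\cf\gamma}$ cofinal in $\gamma$, with $\gamma_0=\gamma'$ and $\gamma_\xi\notin E$ for limit $\xi$. Apply the induction hypothesis to each interval $(\gamma_\xi,\gamma_{\xi+1}]$. If $\gamma\in E$, its ladder meets each of these intervals in a finite set, which we remove from the other ladders.

Now take $\gamma'=0$. Put $\chi_\gamma(g):=i$ if the third coordinate of $g$ is the $i$-th element of one of the disjoint sets obtained, and $\chi_\gamma(g):=0$ otherwise.
\end{proof}

Let $\Gamma:=G\times\theta$ and $\pi(g,\eta):=g$. We call $\eta$ the \emph{height} of $(g,\eta)$. A set is \emph{above $\alpha$} if all its points have height greater than $\alpha$. For $\eta<\theta$ put $L_\eta:=B_{\min E}\times\{\eta\}$.

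\begin{definition}
A \emph{shape} is a pair $(\Delta,\tau)$, where $\Delta\subset E$ is finite and $\tau=(\tau_i)_{i\in\omega}$ is a sequence of finite subsets of $\bigcup_{\varepsilon\in\Delta}B_\varepsilon$ such that $\sup_i|\tau_i|<\omega$ and each label belongs to only finitely many $\tau_i$.

A \emph{column} of this shape is a sequence $(V_i)_{i\in\omega}$ of pairwise disjoint subsets of $\Gamma$ with $\pi(V_i)\subset\tau_i$, whose union $N$ satisfies:
\begin{enumerate}[(C1)]
\item the heights in $N$ are bounded below $\theta$, and $N\subset\bigcup_{\varepsilon\in\Delta}B_\varepsilon\times(\varepsilon,\theta)$;
\item for each $\eta$, the set $N\cap L_\eta$ is finite or cofinite in $L_\eta$.
\end{enumerate}
For $I\subset\omega$ we write $V_I:=\bigcup_{i\in I}V_i$.
\end{definition}

There are $\theta$ columns. Fix a $\diamondsuit(E')$-sequence $(f_\delta)$ which guesses maps from $\theta$ to columns. By recursion on $\delta\in E'$ we define certain countably complete filters on $\Gamma$. A filter \emph{decides} a set if it contains the set or its complement. The sets decided by a countably complete filter form a $\sigma$-algebra.

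Call $\delta$ \emph{used} if the columns $f_\delta(\alpha)$, $\alpha<\delta$, satisfy the following:
\begin{itemize}
\item they have a common shape, and all their terms are nonempty;
\item $f_\delta(\alpha)$ is above $\alpha$, and its heights are bounded below $\delta$;
\item all their terms are decided by all the filters defined at earlier stages.
\end{itemize}
For such $\delta$, choose an increasing sequence $(\alpha_\xi)_{\xi<\omega_1}$ cofinal in $\delta$ such that the heights of $f_\delta(\alpha_\xi)$ are less than $\alpha_{\xi+1}$. Put $V_{\delta,i}:=\bigcup_\xi f_\delta(\alpha_\xi)_i$. Let $\mc U_{\delta,i}$ be the filter generated by the sets $\bigcup_{\zeta\ge\xi}f_\delta(\alpha_\zeta)_i$, $\xi<\omega_1$. Note that for every $\alpha<\delta$ it contains the set of points with height in $(\alpha,\delta)$.

Let $\mc A$ be the $\sigma$-algebra of sets decided by all the filters $\mc U_{\delta,i}$. It contains the singletons and the sets $G\times[0,\alpha]$. A column is \emph{measurable} if its terms belong to $\mc A$, and a \emph{block} is the union of a measurable column.

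The restriction of a block to the heights in $(\alpha,\alpha']$ or $(\alpha,\theta)$ is again a block. The union of two blocks $N,N'$ is a block: interleave the columns $(V_i)$ and $(V'_i\setminus N)$.

\begin{definition}
Let $\mc I$ consist of those members of $\mc A$ which are contained in a block up to a finite set. Let $X$ be the space of $\mc I$.
\end{definition}

A small subset of a block meets only finitely many terms of its column. So $\mc I$ is indeed a labelled ring, and its members are narrow. The next lemma is the purpose of the filters.

\begin{lemma}\label{l:limit}
Let $f(\alpha)$, $\alpha<\theta$, be measurable columns of a common shape with nonempty terms, such that $f(\alpha)$ is above $\alpha$. Then there are ordinals $\alpha_\xi$, $\xi<\omega_1$, a measurable column $(V_i)$ and points $a_i\in\widehat{V_i}$ such that every neighborhood of $a_i$ contains $f(\alpha_\xi)_i$ for all but countably many $\xi$.
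\end{lemma}
\begin{proof}
Choose $\delta\in E'$ such that $f_\delta=f|\delta$ and the heights of each $f(\alpha)$, $\alpha<\delta$, are bounded below $\delta$. Then $\delta$ is used. Put $V_i:=V_{\delta,i}$. The columns $f(\alpha_\xi)$ occupy disjoint intervals of heights, so $(V_i)$ is a column of the same shape.

We check that each $\mc U_{\delta',j}$ decides $V_i$. If $\delta'>\delta$, this holds because the heights in $V_i$ are less than $\delta$. If $\delta'=\delta$, it holds because the sets $V_j$ are disjoint. If $\delta'<\delta$, only countably many $\alpha_\xi$ are less than $\delta'$, so below height $\delta'$ the set $V_i$ agrees with a countable union of members of $\mc A$.

Thus the column is measurable. The filter $\mc U_{\delta,i}$ induces an ultrafilter $a_i\in bX$ which contains the small set $V_i\in\mc I$. This is the required point.
\end{proof}

\subsection{A dichotomy for compactifications}

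Fix a compactification $cX$.

\begin{definition}
A point $y\in cX\setminus X$ is \emph{spread} over a measurable column $(V_i)$ if there is a partition $(I_k)_{k\in\omega}$ of $\omega$ such that $y\in\overline{V_{I_k}}$ for all $k$. The compactification is \emph{wild} if there is a finite $\Delta\subset E$ such that for every $\alpha<\theta$, some point is spread over some measurable column above $\alpha$ whose shape has first component $\Delta$.
\end{definition}

\begin{lemma}\label{l:spread}
Let $(V_i)$ be a measurable column of shape $(\Delta,\tau)$ with union $N$. Let $I[s]$ be the set of those $i$ for which some member of $\tau_i$ has a code extending $s$.
\begin{enumerate}[(i)]
\item For every free ultrafilter $v$ on $\omega$, the tree $\Tr_v:=\{s\mid I[s]\in v\}$ is finite.
\item If $y\in cX\setminus X$ is not spread over $(V_i)$, then $\Tr(y,N)$ is finite.
\end{enumerate}
\end{lemma}
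\begin{proof}
(i) Each level of $\Tr_v$ has at most $\sup_i|\tau_i|$ elements. By \eqref{e:broom}, for every $\sigma\in\omega^\omega$ some $I[\sigma|n]$ is finite, so there is no infinite branch. Apply König's lemma.

(ii) Let $\Omega$ be the set of ultrafilters $v$ on $\omega$ such that $y\in\overline{V_I}$ for all $I\in v$. They are free, because each $\widehat{V_i}$ is compact. Every $I$ with $y\in\overline{V_I}$ belongs to a member of $\Omega$. Since $N\cap\Gamma[s]\subset V_{I[s]}$, we get $\Tr(y,N)\subset\bigcup_{v\in\Omega}\Tr_v$. If $\Omega$ were infinite, there would be infinitely many disjoint sets each belonging to a member of $\Omega$, and $y$ would be spread. So $\Omega$ is finite, and (i) applies.
\end{proof}

\begin{proposition}\label{p:tame}
If $cX$ is not wild, then $X\in\fsd(cX)$.
\end{proposition}
\begin{proof}
For each nonempty finite $\Delta\subset E$ choose $b(\Delta)<\theta$ such that no point is spread over a measurable column above $b(\Delta)$ whose shape has first component $\Delta$. Let $D\subset\theta$ be a club containing $0$ such that $b(\Delta)<\gamma$ whenever $\Delta\subset\gamma\in D$. A \emph{$D$-interval} is an interval $(\gamma,\gamma']$ between consecutive elements of $D$.

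For $n\in\omega$ let $P_n$ be the set of points $(g,\eta)$ such that $\eta$ lies in a $D$-interval $(\gamma,\gamma']$ with $\chi_{\gamma'}(g)=n$. Put $Q_n:=\widehat{P_n}$ and $Q_{-1}:=X\setminus\bigcup_{n\ge0}Q_n$. The $F_\sigma$ sets
\[ H_l:=\{\infty\}\cup\bigcup_{|s|=l}\ \bigcup_{n\ge-1}\overline{\widehat{\Gamma[s]}\cap Q_n} \]
contain $X$. Suppose that $y\in\bigcap_lH_l\setminus X$.

Choose a support $N$ of $y$ which is a block, with a shape whose first component is $\{\varepsilon_1<\dots<\varepsilon_r\}$. Put $\varepsilon_{r+1}:=\theta$ and $\Delta_j:=\{\varepsilon_1,\dots,\varepsilon_j\}$. By (C1), the restrictions of $N$ to the heights in $(\varepsilon_j,\varepsilon_{j+1}]$ partition $N$, and the $j$-th of them has a shape with first component $\Delta_j$. Split it into a \emph{lower part}, with heights at most $b(\Delta_j)$, and an \emph{upper part}. For each $l$ there are a part $N'$, a sequence $s$ of length $l$ and $n\ge-1$ such that $y$ is in the closure of $\widehat{\Gamma[s]}\cap Q_n\cap\widehat{N'}$.

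Suppose that $N'$ is the $j$-th lower part. Its heights lie in $(\varepsilon_j,b(\Delta_j)]$, hence in a single $D$-interval $(\gamma,\gamma']$, where $\gamma'>\varepsilon_j$. Each set $N'\cap\pi^{-1}(g)$ is then contained in one $P_m$. By Remark \ref{r:basic}(ii), $\widehat{N'}$ misses $Q_{-1}$, so $n\ge0$. The set $Q_n\cap\widehat{N'}$ is the closure in $X$ of $P_n\cap N'$, which is small by Lemma \ref{l:base}(ii). So it is compact, contradicting $y\notin X$.

Hence $N'$ is an upper part and $s\in\Tr(y,N')$. As $l$ was arbitrary, $\Tr(y,N')$ is infinite for some upper part $N'$. By Lemma \ref{l:spread}, this contradicts the choice of $b(\Delta_j)$. Thus $X=\bigcap_lH_l$.
\end{proof}

\begin{proposition}\label{p:wild}
If $cX$ is wild, then $\Compl(X,cX)\ge\beta$ for every $\beta\in\Lambda$.
\end{proposition}
\begin{proof}
Let $\Delta$ witness that $cX$ is wild. There are only $\cc<\theta$ shapes with first component $\Delta$, and only $\cc$ partitions of $\omega$. So we can fix one shape $(\Delta,\tau)$ and one partition $(I_k)$ with the following property. For every $\alpha<\theta$ there are a measurable column $(V^\alpha_i)_i$ of this shape above $\alpha$ and a point $y_\alpha$ such that
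\begin{equation}\label{e:y}
y_\alpha\in\overline{V^\alpha_{I_k}}\quad\text{for all }k.
\end{equation}

Suppose that $\Compl(X,cX)<\beta$, and let $\mc H$ be given by Lemma \ref{l:transfer}. For $F\in\mc H$ define
\begin{align*}
G(F)&:=\{g\in G\mid(g,\eta)\in F\text{ for unboundedly many }\eta<\theta\},\\
Z(F)&:=\{z\in Z_\beta\mid(\beta,z,\alpha)\in G(F)\text{ for unboundedly many }\alpha<\theta\},
\end{align*}
and let $F'$ be the closure of $Z(F)$ in $2^\omega$. We obtain a set $R\subset2^\omega$ of class less than $\beta$.

Let $z\in Z_\beta$. Since $\mc H$ is countable, a sufficiently large $\alpha$ gives a label $g=(\beta,z,\alpha)$ such that $g\in G(F)$ implies $z\in Z(F)$ for all $F\in\mc H$. Similarly, for a sufficiently large $\eta$, $(g,\eta)\in F$ implies $g\in G(F)$ for all $F\in\mc H$. Lemma \ref{l:transfer}(a) now gives $z\in R$. So $R\supset Z_\beta$, and as $R$ is of lower class, there is $m\in R\setminus Z_\beta$.

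List the sets $F\in\mc H$ with $m\in F'$ as $(F_k)_{k\in\omega}$, allowing repetitions. There is at least one such set, because $cX\in\mc H$ and $Z_\beta$ is dense. Choose $z_i\to m$ with $z_i\in Z(F_k)$ for $i\in I_k$. By Lemma \ref{l:base}(i), some $B_\varepsilon$ has a one-to-one enumeration $(g_i)$ with $g_i\in G(F_k)$ for $i\in I_k$.

For each $\alpha$ choose distinct ordinals $\eta^\alpha_i$, greater than $\alpha$, than $\varepsilon$ and than all the heights in $(V_i^\alpha)_i$, such that $(g_i,\eta^\alpha_i)\in F_k$ for $i\in I_k$. The sets
\[ f(\alpha)_i:=V^\alpha_i\cup\{(g_i,\eta^\alpha_i)\} \]
form a measurable column above $\alpha$ of shape $(\Delta\cup\{\varepsilon\},(\tau_i\cup\{g_i\})_i)$. Condition (C2) is preserved, because at most one point was added at each height. Let $\alpha_\xi$, $V_i$ and $a_i$ be given by Lemma \ref{l:limit}. For $i\in I_k$, the point $a_i$ is in the closure of the points $(g_i,\eta^{\alpha_\xi}_i)$, so $a_i\in F_k$.

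By compactness, choose $y\in\bigcap_{\xi<\omega_1}\overline{\{y_{\alpha_\zeta}\mid\zeta\ge\xi\}}$. We claim that
\begin{equation}\label{e:a}
y\in\overline{\{a_i\mid i\in I_k\}}\quad\text{for all }k.
\end{equation}
Otherwise there is an open set $O\subset cX$ containing all $a_i$, $i\in I_k$, with $y\notin\overline O$. Since $I_k$ is countable, $V^{\alpha_\zeta}_{I_k}\subset O$ for all sufficiently large $\zeta<\omega_1$. By \eqref{e:y}, $y_{\alpha_\zeta}\in\overline O$ for these $\zeta$, so $y\in\overline O$. This contradiction proves \eqref{e:a}.

By \eqref{e:a}, $y\in F_k$ for all $k$, so $y\in X$ by Lemma \ref{l:transfer}(b). But \eqref{e:a} also puts $y$ in the closures of both $V_{I_0}$ and $V_{I_1}$. These are disjoint members of $\mc I$, so their closures in $X$ are disjoint, a contradiction.
\end{proof}

\begin{theorem}\label{t:two}
Assume {\rm(H)}. If $\Lambda=\{\beta\}$, then $X$ realizes $\{3,\beta\}$. If $\Lambda=[3,\omega_1)$, then $X$ realizes $\{3,\omega_1\}$.
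\end{theorem}
\begin{proof}
By Lemma \ref{l:upper} and Propositions \ref{p:tame} and \ref{p:wild}, it is enough to find compactifications of both sorts. In $bX$, disjoint members of $\mc I$ have disjoint closures, so $bX$ is not wild. Now let
\begin{equation}\label{e:R}
\mc R:=\{A\in\mc I\mid A\cap L_\eta\text{ is finite or cofinite in }L_\eta\text{ for every }\eta\}.
\end{equation}
This ring contains the small members of $\mc I$, and it is cofinal by (C2). In the corresponding compactification, for $\eta>\min E$, the cofinite filter on $L_\eta$ determines a point outside $X$ which lies in the closure of every infinite subset of $L_\eta$. This point is spread over the column formed by the singletons of $L_\eta$. So the compactification is wild, with $\Delta=\{\min E\}$.
\end{proof}

\section{Prescribing the set of complexities}\label{s:sum}

Let $C\subset[3,\omega_1)$ be a nonempty set which is countable or contains a club $D$. In the first case let $e$ be injective on $C$. In the second case let $e$ be injective on each interval $[d,d')$ between consecutive elements of $D\cup\{0\}$. In both cases,
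\begin{equation}\label{e:sup}
\sup J\in C\quad\text{whenever $J\subset C$ is countable and nonempty and $e(J)$ is finite.}
\end{equation}
Indeed, if this supremum is not attained, we are in the second case and it is a limit point of $D$.

For $\beta\in C$ let $\mc I_\beta$ be the ring constructed in Section \ref{s:two} for $\Lambda=\{\beta\}$. Denote its underlying set by $\Gamma^\beta$, and put $\Gamma:=\bigcup_{\beta\in C}\Gamma^\beta$.

Fix a $\diamondsuit(E)$-sequence $(f_\delta)$ which guesses maps from $\theta$ to sequences of members of $\bigcup_\beta\mc I_\beta$. For $\delta\in E$ fix a sequence $(\delta_k)$ increasing to $\delta$, and let $A_k$ be the $k$-th term of $f_\delta(\delta_k)$. If the sets $A_k$ have distinct kinds, form an escaping sequence, and have their heights in $(\delta_k,\delta)$, put $T_\delta:=\bigcup_kA_k$. Otherwise put $T_\delta:=\emptyset$.

\begin{definition}
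Let $\mc I$ consist of those $A\subset\Gamma$ which satisfy $A\cap\Gamma^\beta\in\mc I_\beta$ for all $\beta\in C$ and are covered by finitely many sets $\Gamma^\beta$ and finitely many sets $T_\delta$. Let $X$ be the space of $\mc I$.
\end{definition}

Each $X_\beta$ is the space of $\mc I_\beta$, so it realizes $\{3,\beta\}$. If $A\in\mc I$, then $A\cap\Gamma[s]$ involves only finitely many kinds whenever $|s|$ is large enough.

Fix a compactification $cX$. A \emph{link above $\alpha$} is a pair $(A,A')$ of disjoint members of $\bigcup_\beta\mc I_\beta$, both above $\alpha$, such that $\overline A\cap\overline{A'}\neq\emptyset$. A kind $\beta$ is \emph{active} if for every $\alpha<\theta$ there is a link above $\alpha$ with both sets of kind $\beta$. Let $J$ be the set of active kinds.

\begin{lemma}\label{l:nolinks}
There is no family of links $(A^\alpha_k,A'^\alpha_k)$ above $\alpha$, for $k\in\omega$ and $\alpha<\theta$, such that the kinds of the two sets depend only on $k$, different $k$ use disjoint sets of kinds, and the sequence $(\bigcup_\alpha A^\alpha_k)_k$ is escaping.
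\end{lemma}
\begin{proof}
Suppose there is one. Choose $\delta\in E$ at which the map $\alpha\mapsto(A^\alpha_k)_k$ is guessed, and such that all $A^\alpha_k$ and $A'^\alpha_k$ with $\alpha<\delta$ have their heights below $\delta$. Then $T_\delta=\bigcup_kA_k^{\delta_k}$.

Each set $A'_k:=A'^{\delta_k}_k$ is disjoint from $T_\delta$. If $\delta'<\delta$, then $A'_k$ is disjoint from $T_{\delta'}$ as soon as $\delta_k>\delta'$. If $\delta'>\delta$, the points of $T_{\delta'}$ of height less than $\delta$ have only finitely many kinds, so again $A'_k$ is disjoint from $T_{\delta'}$ for large $k$. Hence every member of $\mc I$ misses $A'_k$ for large $k$. Applied to a support of $\overline{T_\delta}$, this gives $\overline{A'_k}\cap\overline{T_\delta}=\emptyset$ for large $k$, which contradicts the definition of a link.
\end{proof}

\begin{lemma}\label{l:J}\mbox{}
\begin{enumerate}[(i)]
\item The set $J$ is countable and $e(J)$ is finite.
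\item There is $\gamma<\theta$ such that every $y\in cX\setminus X$ lies in the closure of the part of $\Gamma^\beta$ above $\gamma$ for only finitely many $\beta$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Sets whose kinds have distinct values of $e$ form an escaping sequence, with $l=1$. So $e(J)$ is finite by Lemma \ref{l:nolinks}.

Consider a link $(A,A')$ with both sets of kind $\beta$, and a point $y\in\overline A\cap\overline{A'}$. Then $y\notin X$. Cover $A$, up to a finite set, by a measurable column $(V_i)$. Choose a free ultrafilter $v$ such that $y\in\overline{A\cap V_I}$ for all $I\in v$. By Lemma \ref{l:spread}(i), $\Tr_v$ has no element of some length $l$. For finite $\Phi\subset\omega^l$, the set $I:=\omega\setminus\bigcup_{s\in\Phi}I[s]$ belongs to $v$. So $(A\cap V_I,A')$ is a link whose first set misses $\Gamma[s]$ for all $s\in\Phi$.

For each active $\beta$, one value of $l$ works in this way for links above arbitrarily large $\alpha$. If $J$ were uncountable, infinitely many active kinds $\beta_k$ would share the same $l$. Enumerate $\omega^l$, and use the first $k$ of its elements as $\Phi$ for the links of kind $\beta_k$. The resulting links contradict Lemma \ref{l:nolinks}.

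(ii) Suppose not. For each $\alpha$ take a point which lies in infinitely many of the closures in question, with $\gamma=\alpha$. Its support is covered by finitely many sets $\Gamma^\beta$ and $T_\delta$. Using one of these sets $T_\delta$, we obtain an escaping sequence of sets $A^\alpha_k\in\bigcup_\beta\mc I_\beta$ of distinct kinds, above $\alpha$, whose closures have a common point.

The set of codes of each $A^\alpha_k$ is countable. So there are only $\cc$ possibilities for the sequence formed by the kinds of the sets $A_k^\alpha$ and their sets of codes. Passing to an unbounded set of ordinals and reindexing, we may assume that this sequence does not depend on $\alpha$. The links $(A^\alpha_{2k},A^\alpha_{2k+1})$ then contradict Lemma \ref{l:nolinks}.
\end{proof}

\begin{proposition}\label{p:formula}
We have $\|X\|_{cX}=\mu$, where $\mu:=\sup(\{3\}\cup\{\|X_\beta\|_{cX}\mid\beta\in J\})$.
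\end{proposition}
\begin{proof}
The spaces $X_\beta$ are closed in $X$, so $\|X\|_{cX}\ge\mu$. For the converse, take $\gamma$ as in Lemma \ref{l:J}(ii). Since $\theta>\omega_1$, we may enlarge it so that for $\beta\notin J$ there is no link above $\gamma$ with both sets of kind $\beta$.

Let $P_n$ be the set of points $(g,\eta)$ with $\eta\le\gamma$ and $\chi_\gamma(g)=n$, where $\chi_\gamma$ is taken from Lemma \ref{l:base} for the kind of $g$. By (C1), $A\cap P_n$ is small for every $A\in\bigcup_\beta\mc I_\beta$. Let $(J_l)$ be a nondecreasing sequence of sets with union $J$. Let $U_l$ be the set of points of height greater than $\gamma$ whose kind is not in $J_l$. Put
\[ H_l:=\{\infty\}\cup\bigcup_{|s|=l}\Big(\overline{\Gamma[s]\cap U_l}\cup\bigcup_n\overline{\Gamma[s]\cap P_n}\Big). \]
We claim that
\begin{equation}\label{e:X}
X=\bigcap_l\Big(H_l\cup\bigcup_{\beta\in J_l}X_\beta\Big).
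\end{equation}
The inclusion $\subset$ follows from Remark \ref{r:basic}(ii). Let $y\in cX\setminus X$ have a support $A$. We show that $y\notin H_l$ for large $l$.

For large $l$ and $|s|=l$, the set $A\cap\Gamma[s]$ involves only finitely many kinds. Then $A\cap\Gamma[s]\cap P_n$ is small, so $y\notin\overline{\Gamma[s]\cap P_n}$. If $y\in\overline{\Gamma[s]\cap U_l}$, then $s\in\Tr(y,A^\beta)$ for some $\beta\notin J_l$, where $A^\beta$ is the part of $A\cap\Gamma^\beta$ above $\gamma$. By the choice of $\gamma$, only finitely many of the trees $\Tr(y,A^\beta)$ are nonempty. The active kinds among these $\beta$ belong to $J_l$ for large $l$. For inactive $\beta$, the point $y$ is not spread over any measurable column of kind $\beta$ above $\gamma$, so $\Tr(y,A^\beta)$ is finite by Lemma \ref{l:spread}. This proves \eqref{e:X}.

The sets $H_l$ are $F_\sigma$. If $\mc F_\mu$ is closed under countable intersections, take the sets $J_l$ finite; then \eqref{e:X} gives $X\in\mc F_\mu(cX)$. Otherwise $\mc F_\mu$ is closed under countable unions. Take $J_l=J$ for all $l$; then $X=\bigcap_lH_l\cup\bigcup_{\beta\in J}X_\beta\in\mc F_\mu(cX)$.
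\end{proof}

\begin{proof}[Proof of Theorem \ref{t:B}]
Suppose first that $\omega_1\notin C$. We show that $X$ realizes $C\cup\{3\}$. By Proposition \ref{p:formula}, Lemma \ref{l:J}(i) and \eqref{e:sup}, every value $\|X\|_{cX}$ belongs to this set. In $bX$ there are no links, so the value $3$ is attained.

Let $\beta\in C$, and let $\mc R_\beta\subset\mc I_\beta$ be the ring \eqref{e:R}. The ring $\{A\in\mc I\mid A\cap\Gamma^\beta\in\mc R_\beta\}$ determines a compactification $cX$, by Remark \ref{r:basic}(iv). As in the proof of Theorem \ref{t:two}, the closure of $X_\beta$ in $cX$ is wild. So $\beta$ is active and $\|X_\beta\|_{cX}=\beta$. No other kind $\beta'$ is active, because the ring contains $\mc I_{\beta'}$. Hence $\|X\|_{cX}=\beta$.

If $\omega_1\in C$, take the space realizing $\{3,\omega_1\}$ from Theorem \ref{t:two}. Unless $C=\{\omega_1\}$, form its sum with the space just constructed for $C\setminus\{\omega_1\}$. By Lemma \ref{l:sum}, the result again realizes $C\cup\{3\}$.

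In both cases, adding the summand $Z_{\min C}$ gives a $\mc K$-analytic space whose set of complexities is $C$.
\end{proof}

Two questions remain before the sets $\Compl(X)$ are described in full.

\begin{problem}\label{prob}\mbox{}
\begin{enumerate}[(i)]
\item Can Theorem \ref{t:B} be proved in ZFC?
\item If $\Compl(X)$ is uncountable, must it contain a club subset of $\omega_1$?
\end{enumerate}
\end{problem}

A positive answer to (ii) would show that, under (H), Theorem \ref{t:B} lists all the possibilities for spaces which are not $\sigma$-compact.

\end{document}
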